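# Inverse problem for the periodic Schrödinger operator with dislocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A periodic potential on $\mathbb R^d$ is cut parallel to a lattice plane, and one half is translated by a small vector. We ask what the eigenvalues created by this dislocation reveal about the potential. Our results are: 1) in every dimension, the binding energies below the spectrum, for arbitrarily small translations and quasimomenta, determine any continuous periodic potential up to an additive constant; 2) the lowest state continues analytically to large imaginary quasimomenta, where it converges to the state of a one-dimensional dislocation; 3) the eigenvalues in a single finite gap determine a $C^1$ potential, always when $d=1$ and under nondegeneracy conditions when $d\ge2$.

## 1. Introduction

### 1.1. Schrödinger operator

Let $\Gamma\subset\mathbb R^d$, $d\ge1$, be a lattice, with torus $\mathbb T=\mathbb R^d/\Gamma$ and dual lattice $\Gamma^*=\{q:q\cdot\Gamma\subset2\pi\mathbb Z\}$. Let $H=-\Delta+V$, where $V\in C(\mathbb T)$ is real. For a primitive vector $\delta\in\Gamma^*$ put
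$$
e=\delta/|\delta|,\qquad y=x\cdot e,\qquad \ell=2\pi/|\delta|,\qquad \mathcal C=\mathbb R^d/(\Gamma\cap\delta^\perp).
$$
Fix $b\in\mathbb R^d$, and let $\chi_\pm$ be the indicators of $\mathbb R_\pm$. The dislocation with position $t$ and shift $sb$ is the potential
$$
V_{t,s}(x)=V(x)\chi_-(y-t)+V(x+sb)\chi_+(y-t).
$$
It is still periodic along the cut. Hence $-\Delta+V_{t,s}$ is a direct integral of the operators
$$
H_{t,s}(k)=(D+k)^2+V_{t,s}\quad\text{on }L^2(\mathcal C),\qquad D=-i\nabla,\quad k\in\delta^\perp .
$$
Write $H(k)=H_{t,0}(k)$. For $d=1$ we have $\mathcal C=\mathbb R$ and $k=0$.

**Definition.** The *binding energy* of the dislocation is
$$
B(t,s,k)=\inf\sigma(H(k))-\inf\sigma(H_{t,s}(k)).
$$

It is nonnegative and $\ell$-periodic in $t$, and adding a constant to $V$ does not change it. We show that this constant is the only information about $V$ that is lost.

### 1.2. One-dimensional operators

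The *directional potential* of $V$ is
$$
v(y)=\sum_{n\in\mathbb Z}\widehat V(n\delta)e^{in|\delta|y}.
$$
It is the mean of $V$ over the plane $x\cdot e=y$, so it is continuous and $\ell$-periodic. Put $h=-d^2/dy^2+v$ and $\lambda_0=\inf\sigma(h)$. Let $m(y,z)$ be the Weyl–Titchmarsh function of $h$ on $(y,\infty)$ at the energy $\lambda_0-z^2$, continued analytically from $z>0$ to a neighborhood of $z=0$. For $t'$ close to $t$ the equation
$$
m(t',z)=m(t,-z)\tag{1.1}
$$
has one small root $z=Z(t,t')$; see Lemma 4.1. In the terminology of Korotyaev [11] and Korotyaev–Mokeev [13], $\lambda_0-Z^2$ is a *state* of the dislocation of $v$ with position $t$ and shift $t'-t$. It is an eigenvalue if $Z>0$, a resonance if $Z<0$, and a virtual state if $Z=0$.

The inverse problem has three difficulties.

i) The crystal is probed by a copy of itself, so the perturbation is as unknown as the potential.

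ii) For $d\ge2$ the cut couples infinitely many channels, and (1.1) is replaced by an operator equation.

iii) The data contain no resonances. For $d=1$ they are recovered by exchanging the two halves, as in [13], but for $d\ge2$ this symmetry is not available.

### 1.3. Literature survey

Operators with different periodic asymptotics go back to Davies and Simon [3]. The motion of the states of a one-dimensional dislocation was described in [11] for Schrödinger operators and in [13] for Dirac operators. The papers [12, 13] also construct potentials with prescribed numbers of eigenvalues in finitely many gaps. Hempel and Kohlmann [8] produced gap eigenvalues for planar dislocations, and Drouot [4] and Gontier [7] identified the spectral flow with a bulk index. We know of no earlier result that recovers the potential from dislocation eigenvalues.

For $d\ge2$ the inverse problem has mostly been studied through the Bloch spectrum. Eskin, Ralston and Trubowitz [6] extracted from it the spectra of the directional potentials and proved rigidity for classes of analytic potentials. Further classes were treated by Veliev [16] and Waters [17]; see also the survey [14]. The Bloch spectrum cannot determine all potentials, even modulo translation and inversion, because potentials of one variable have infinite-dimensional isospectral sets. Theorems of Borg–Levinson type, such as [10], use boundary values of eigenfunctions as additional data.

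The data closest to ours are those of Zhao, Qi and Chen [18]. They recover a potential on an interval from the first eigenvalue in the presence of a movable point interaction. There the probe is known, and first-order perturbation theory gives the ground state at once.

Several tools below are borrowed:

- positive Bloch solutions at imaginary quasimomentum, studied by Agmon and Pinsky (see [14]);
- averaging by a large drift, as in Berestycki, Hamel and Nadirashvili [2];
- the separation of a rank-one threshold singularity, as in Simon [15];
- the quotient of two solutions, used for inverse problems with internal data by Bal and Ren [1].

We use Floquet theory [5, 14] and analytic perturbation theory [9] freely.

Section 2 states the results. Section 3 continues the periodic resolvent to imaginary quasimomenta. Section 4 solves the one-dimensional inverse problem. Section 5 constructs the state of the dislocation. Section 6 proves the theorems, and Section 7 (Appendix) contains a technical estimate.

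## 2. Main results

Throughout, $\widetilde V$ is a second real potential with the same lattice, and a tilde marks the objects attached to it.

**Theorem 2.1.** *Let $d\ge1$ and $V,\widetilde V\in C(\mathbb T)$. Let $\delta\in\Gamma^*$ be primitive. Suppose that for some $b$ with $b\cdot\delta\ne0$ and some $\varepsilon>0$*
$$
B(t,s,k)=\widetilde B(t,s,k)\qquad\text{for all } t\in\mathbb R,\ |s|<\varepsilon,\ |k|<\varepsilon.\tag{2.1}
$$
*Then $v-\widetilde v$ is constant. If the hypothesis holds for every primitive $\delta$, with $b$ and $\varepsilon$ depending on $\delta$, then $V-\widetilde V$ is constant.*

**Remark.** 1) No genericity, smallness or symmetry is required of the potentials or the lattice. The data involve only energies arbitrarily close to $\inf\sigma(H)$, and no eigenfunctions.

2) Taking $\widetilde V=0$ shows that, whenever $v$ is nonconstant, some arbitrarily small dislocations parallel to $\delta^\perp$ bind a state.

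Theorem 2.1 rests on a reduction to dimension one. Choose $\omega\in\delta^\perp$ such that
$$
\omega\cdot q\ne0\qquad\text{for all } q\in\Gamma^*\setminus\mathbb Z\delta.\tag{2.2}
$$
Almost every $\omega$ qualifies; for $d=1$ we take $\omega=0$. For $r>0$ consider the compact set
$$
X=\{\kappa\in\mathbb C:|\kappa|\le r\}\cup i[0,\infty].
$$
We call a function on $X$ *regular* if it is continuous and extends analytically to a neighborhood of each finite point. A regular function that vanishes on a real interval vanishes on all of $X$, including the point $i\infty$.

**Theorem 2.2.** *Let $V\in C(\mathbb T)$ and $b\cdot e=1$. There are $r,s_0>0$ and regular functions $z(\cdot,t,s)$, $|t|<\ell$, $|s|<s_0$, with the following properties.*

i) *For $\kappa\in[-r,r]$ the number $z(\kappa,t,s)$ is real, and $B(t,s,\kappa\omega)=\max\{z(\kappa,t,s),0\}^2$.*

ii) *For $|t_0|<\ell$, the quotient $z(\kappa,t,s)/s$ converges as $(t,s)\to(t_0,0)$ to a regular function $\tau(\kappa,t_0)$.*

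iii) *$z(i\infty,t,s)=Z(t,t+s)$.*

We turn to a finite gap $(\alpha^-,\alpha^+)$ of $\sigma(H)$. An end $\alpha^\pm$ is called *simple* if:

- it is an eigenvalue of $(D+q)^2+V$ on $\mathbb T$ for exactly one $q=q^\pm$ modulo $\Gamma^*$;
- this eigenvalue is simple;
- the Hessian $M^\pm$ of the band function at $q^\pm$ is nondegenerate.

In this case $2q^\pm\in\Gamma^*$, so the Bloch solution $\psi_\pm$ at the energy $\alpha^\pm$ can be chosen real, with $\int_{\mathbb T}\psi_\pm^2=1$. For $d=1$ both ends of every open gap are simple. Let $k^\pm$ be the projection of $q^\pm$ on $\delta^\perp$, and put
$$
Y=\psi_-\nabla\psi_+-\psi_+\nabla\psi_- .
$$

**Theorem 2.3.** *Let $V,\widetilde V\in C^1(\mathbb T)$ have a common gap $(\alpha^-,\alpha^+)$ with simple ends. If $d\ge2$, assume also that $q^\pm=\widetilde q^\pm$, that $M^\pm=\widetilde M^\pm$, and that $Y\cdot\nabla V\neq0$ on a dense set. Suppose that for all $\delta,b,t$ and all sufficiently small $|s|$ the operators $H_{t,s}(k^\pm)$ and $\widetilde H_{t,s}(k^\pm)$ have the same spectrum in the gap. Then $V=\widetilde V$.*

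**Remark.** 1) For real-analytic $V$ the density condition means $Y\cdot\nabla V\not\equiv0$. This holds, for example, if $\psi_+\psi_-\ne0$ at a nondegenerate critical point $x_0$ of $V$. Indeed, Taylor expansion of the identity $Y\cdot\nabla V\equiv0$ would give $\operatorname{div}Y(x_0)=0$, contrary to (6.2) below.

2) For $d\ge2$ we do not know whether the additional hypotheses of Theorem 2.3 can be removed.

3) The Dirac case is different. Korotyaev and Mokeev [13] exhibit an infinite-dimensional family of potentials whose states in the mass gap are the same for every shift.

## 3. Periodic Schrödinger operator

### 3.1. Notations

We fix $\delta$ and $\omega$. Sobolev spaces are denoted by $\mathcal H^j$. We write $(u\otimes w)f=u\int wf$, without conjugation, and
$$
\Omega=\{x\in\mathcal C:|y|<\ell+3\}.
$$
Let $\Pi$ be the average over translations along $\delta^\perp$, acting on $\mathbb T$ or on $\mathcal C$. It projects onto the functions of $y$, and $\Pi V\Pi=v\Pi$. For $\kappa,\eta\in\mathbb C$ define
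$$
L(\kappa)=-\Delta+2\kappa\,\omega\cdot D+V\ \text{ on }\mathcal C,\qquad
A(\kappa,\eta)=-\Delta+2\kappa\,\omega\cdot D+2\eta D_y+\eta^2+V\ \text{ on }\mathbb T.
$$
Thus $H(\kappa\omega)=L(\kappa)+\kappa^2|\omega|^2$, and the transpose of $A(\kappa,\eta)$ is $A(-\kappa,-\eta)$. Finally, let $A(i\infty,\eta)=(D_y+\eta)^2+v$ on $\operatorname{Ran}\Pi$. Its resolvent is always extended by zero to $\operatorname{Ker}\Pi$.

### 3.2. Imaginary quasimomentum

**Lemma 3.1.** *Let $\lambda_1\notin\sigma(A(i\infty,\eta_1))$, and let $(\xi,\eta,\lambda)\to(+\infty,\eta_1,\lambda_1)$. Then $(A(i\xi,\eta)-\lambda)^{-1}$ eventually exists and is uniformly bounded from $L^2$ to $\mathcal H^2$. It tends to $(A(i\infty,\eta_1)-\lambda_1)^{-1}$ strongly from $L^2$ to $\mathcal H^2$, and in norm on $L^2$. The same holds for the transposes.*

**Proof.** The operator $T_\xi=(1-\Delta+2\xi\omega\cdot\nabla)^{-1}$ has symbol $(1+|q|^2+2i\xi\,\omega\cdot q)^{-1}$. It is therefore uniformly bounded from $L^2$ to $\mathcal H^2$. By (2.2) it tends to $T_\infty=(1-\Delta)^{-1}\Pi$, strongly into $\mathcal H^2$ and in norm into $\mathcal H^1$.

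With $W=2\eta D_y+\eta^2+V-\lambda-1$ we have
$$
A(i\xi,\eta)-\lambda=(1+WT_\xi)T_\xi^{-1},
$$
and $WT_\xi$ converges in norm. The limit $1+WT_\infty$ is triangular with respect to $\operatorname{Ran}\Pi\oplus\operatorname{Ker}\Pi$, with diagonal blocks $(A(i\infty,\eta_1)-\lambda_1)T_\infty$ and $1$. Hence it is invertible, and $T_\xi(1+WT_\xi)^{-1}$ has the stated limit. For the transposes replace $\omega,\eta$ by $-\omega,-\eta$. ∎

In particular, a simple eigenvalue and its Riesz projection can be followed continuously up to $\kappa=i\infty$.

**Lemma 3.2.** *For $\xi\in[0,\infty]$ and $\zeta\in\mathbb R$, the operator $A(i\xi,i\zeta)$ and its transpose have positive eigenfunctions with a common real, algebraically simple eigenvalue $E(\xi,\zeta)$. Moreover:*

i) *There is $c=c(\xi,\zeta)>0$ such that every eigenvalue $\mu$ of $A(i\xi,i\zeta+\theta)$, $\theta\in\mathbb R$, satisfies*
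$$
\operatorname{Re}\mu\ge E(\xi,\zeta)+c\operatorname{dist}(\theta e,\Gamma^*)^2.\tag{3.1}
$$

ii) *$E$ is continuous and $\partial_\zeta^2E<0$. The function $E(\xi,\cdot)$ has a unique maximum point $\zeta(\xi)$, which is continuous on $[0,\infty]$ and vanishes at $\xi=0$ and $\xi=\infty$.*

**Proof.** Let $\xi<\infty$ and $a=\xi\omega+\zeta e$. Then $A=A(i\xi,i\zeta)=-\Delta+2a\cdot\nabla+V-\zeta^2$ has real coefficients. The Krein–Rutman theorem gives positive eigenfunctions $\varphi$ of $A$ and $\varphi^*$ of its transpose. Their eigenvalues agree because $\int\varphi\varphi^*>0$. Put
$$
\rho=\varphi\varphi^*,\qquad j=\varphi\nabla\varphi^*-\varphi^*\nabla\varphi+2a\rho .
$$
Direct computation gives $\operatorname{div}j=0$ and
$$
\varphi^*(A-E)(\varphi f)=-\operatorname{div}(\rho\nabla f)+j\cdot\nabla f .
$$
If $A(i\xi,i\zeta+\theta)u=\mu u$, take $f=e^{i\theta y}u/\varphi$, multiply by $\bar f$ and integrate over a cell. The real part of the result is
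$$
(\operatorname{Re}\mu-E)\int\rho|f|^2=\int\rho|\nabla f|^2 .
$$
Since $f$ has quasimomentum $\theta e$, this proves (3.1) with $c=\min\rho/\max\rho$. It also shows that the eigenspace of $E$ is spanned by $\varphi$. The equation $(A-E)u=\varphi$ has no solution, because $\int\varphi\varphi^*>0$, so $E$ is algebraically simple. For $\xi=\infty$ the same argument applies in dimension one.

Integrating $A\varphi=E\varphi$ gives $|E+\zeta^2|\le\max|V|$. Let $(\xi_n,\zeta_n)\to(\xi,\zeta)$. Every limit point of $E(\xi_n,\zeta_n)$ is an eigenvalue of the limit operator; for $\xi=\infty$ this follows from Lemma 3.1. By (3.1) the limit point is at least $E(\xi,\zeta)$. Conversely, $A(i\xi_n,i\zeta_n)$ has an eigenvalue tending to $E(\xi,\zeta)$, whose real part is at least $E(\xi_n,\zeta_n)$. Hence $E$ is continuous.

It follows that $E$ is locally the branch of a simple eigenvalue, and so is analytic in $\zeta$. Applying (3.1) to $\mu=E(\xi,\zeta-i\theta)$ with small $\theta$ gives $\partial^2_\zeta E\le-2c$. Strict concavity and the bound on $E+\zeta^2$ give existence, uniqueness and continuity of $\zeta(\xi)$. For $\xi=0$ and $\xi=\infty$, transposition shows that $E$ is even in $\zeta$. ∎

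### 3.3. Resolvent

**Lemma 3.3.** *There exist $r,z_0>0$, regular functions $\Lambda:X\to\mathbb C$ and $\Psi,\Psi^*:X\to\mathcal H^2(\Omega)$, and operators*
$$
R(\kappa,z)=z^{-1}\Psi(\kappa)\otimes\Psi^*(\kappa)+R_1(\kappa,z):L^2(\Omega)\to\mathcal H^2(\Omega)\tag{3.2}
$$
*with the following properties. The family $R_1$ is bounded and strongly continuous on $X\times\{|z|<2z_0\}$. It is analytic in $z$, and jointly analytic near finite $\kappa$. For $0<z<2z_0$:*

i) *if $\kappa\in[-r,r]$, then $\Lambda(\kappa)=\inf\sigma(L(\kappa))$, and $R(\kappa,z)$ is the compression of $(L(\kappa)-\Lambda(\kappa)+z^2)^{-1}$ to $\Omega$;*

ii) *$R(i\infty,z)$ is the compression of $(h-\lambda_0+z^2)^{-1}\Pi$ to $\Omega$.*

**Proof.** Choose $\gamma\in\Gamma$ with $\gamma\cdot e=\ell$. For $f\in L^2(\Omega)$, extended by zero, put
$$
f_\eta(x)=\sum_{n\in\mathbb Z}e^{-i\eta(y+n\ell)}f(x+n\gamma),\qquad
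G(\kappa,\eta,\lambda)f=e^{i\eta y}(A(\kappa,\eta)-\lambda)^{-1}f_\eta .
$$
The function $G$ has period $|\delta|$ in $\eta$.

Fix $\kappa_0=i\xi_0$ with $\xi_0\in[0,\infty]$, and let $\eta_0=i\zeta(\xi_0)$. Neighborhoods of $i\infty$ are taken within the ray. Near $(\kappa_0,\eta_0)$ the eigenvalue $E$ extends to a simple eigenvalue $\mu(\kappa,\eta)$ with Riesz projection $Q$. We write
$$
Q=\frac{\varphi\otimes\varphi^*}{\int_{\mathbb T}\varphi\varphi^*},\qquad \varphi=Q1,\quad\varphi^*=Q^{\top}1 .
$$
By Lemma 3.1, $\varphi$ and $\varphi^*$ are continuous with values in $\mathcal H^2$, also at $i\infty$.

By Lemma 3.2, $\mu(\kappa,\cdot)$ has a unique critical point $\eta_*(\kappa)$ near $\eta_0$. It equals $i\zeta(\xi)$ for $\kappa=i\xi$, and it is real for small real $\kappa$. In both cases $\partial_\eta^2\mu>0$ there. Put $\Lambda(\kappa)=\mu(\kappa,\eta_*)$ and write $\mu=\Lambda+\nu^2$, where $\nu$ is analytic in $\eta$ and $\partial_\eta\nu(\kappa_0,\eta_0)>0$. Let $\eta_\pm(\kappa,z)$ be the solutions of $\nu=\pm iz$.

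By (3.1) and compactness there is $\beta>0$ with the following property. For $(\kappa,z)$ near $(\kappa_0,0)$, the only poles of $G(\kappa,\cdot,\Lambda-z^2)$ in the strip $|\operatorname{Im}(\eta-\eta_0)|\le\beta$ are $\eta_\pm$ modulo $|\delta|$.

For $\kappa$ on the ray, or real and small, and for small $z>0$, define
$$
R(\kappa,z)=\frac1{|\delta|}\int_{\eta_*-|\delta|/2}^{\eta_*+|\delta|/2}G(\kappa,\eta,\Lambda-z^2)\,d\eta .\tag{3.3}
$$
The pole $\eta_+$ lies above the path and $\eta_-$ lies below it. Move the path up to the line $\operatorname{Im}(\eta-\eta_0)=\beta$. The vertical sides cancel by periodicity, and we obtain
$$
R(\kappa,z)=\frac{\pi}{|\delta|z}\,
\frac{(e^{i\eta y}\varphi)\otimes(e^{-i\eta y}\varphi^*)}{\partial_\eta\nu\int_{\mathbb T}\varphi\varphi^*}\bigg|_{\eta=\eta_+}
+\frac1{|\delta|}\int_{\eta_0+i\beta-|\delta|/2}^{\eta_0+i\beta+|\delta|/2}G\,d\eta .\tag{3.4}
$$
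This formula extends $zR$ to a neighborhood of $(\kappa_0,0)$, with the required analyticity and continuity. Its value at $z=0$ is $\Psi\otimes\Psi^*$, where
$$
\Psi=e^{i\eta y}\varphi,\qquad
\Psi^*=\frac{\pi e^{-i\eta y}\varphi^*}{|\delta|\,\partial_\eta\nu\int_{\mathbb T}\varphi\varphi^*},\qquad\eta=\eta_* .\tag{3.5}
$$
Cauchy's formula in $z$ gives the properties of $R_1$. By (3.3) the local constructions agree along the ray. A finite cover of $i[0,\infty]$ then gives $r$ and $z_0$.

By (3.1) at $\xi=\zeta=0$ and continuity, for small real $\kappa$ the lowest eigenvalue of $A(\kappa,\theta)$, $\theta\in\mathbb R$, is minimal at $\theta=\eta_*$. Thus $\Lambda(\kappa)=\inf\sigma(L(\kappa))$. Likewise $\Lambda(i\infty)=\lambda_0$. In both cases the path in (3.3) is real, and (3.3) is the Floquet formula for the resolvent. ∎

## 4. Weyl–Titchmarsh function

We recall some facts about the Hill operator $h$ (see [5]). For small $z$ the equation $h\psi=(\lambda_0-z^2)\psi$ has a Floquet solution $\psi(y,z)$ which is analytic in $z$ and has no zeros in $y$. Its multiplier is $\exp(-cz+O(z^3))$ with $c>0$. The function $m=\psi'/\psi$ is analytic in $z$ with values in $C^1(\mathbb R/\ell\mathbb Z)$, and
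$$
m'+m^2=v-\lambda_0+z^2 .
$$
Write $m=m_0-zg+O(z^2)$. Then $\int_0^\ell m_0=0$, $\int_0^\ell g=c$ and $g'=-2m_0g$. In particular $g$ is positive and of class $C^2$. The continuous function $K=m_0'/g$ satisfies
$$
(\log g)''=-2Kg,\qquad\int_0^\ell Kg=0 .\tag{4.1}
$$

**Lemma 4.1.** *For small $|t'-t|$, equation (1.1) has a unique root $Z(t,t')$ in a fixed neighborhood of $0$, and $Z(t',t)=-Z(t,t')$. Uniformly in $y$, as $\varrho\downarrow0$,*
$$
Z(y-\varrho,y+\varrho)=\frac12\int_{-\varrho}^{\varrho}K(y+u)\,du-m_0(y)\int_{-\varrho}^{\varrho}uK(y+u)\,du
+O\Big(\varrho^3\max_{|u|\le\varrho}|K(y+u)|\Big).\tag{4.2}
$$
*In particular, $Z(t,t+s)/s\to K(t)/2$ as $s\to0$.*

**Proof.** Separating the even and odd parts of $m$ in $z$ gives
$$
m(t',z)-m(t,-z)=\int_t^{t'}Kg-z\big(g(t)+g(t')\big)+O\big(|z|^2|t'-t|+|z|^3\big).
$$
Rouché's theorem gives a unique small root, and uniqueness implies the antisymmetry. The root is $O(|t'-t|\max_{[t,t']}|K|)$. Therefore
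$$
Z=\frac{\int_t^{t'}Kg}{g(t)+g(t')}+O\Big(|t'-t|^3\max_{[t,t']}|K|\Big).
$$
Now (4.2) follows from
$$
\frac{g(y+u)}{g(y-\varrho)+g(y+\varrho)}=\frac12-m_0(y)u+O(\varrho^2),\qquad|u|\le\varrho .\qquad∎
$$

The first order in $s$ thus gives the coefficient $K$ of the Liouville equation in (4.1). Since $K$ changes sign, the maximum principle does not apply on the whole period. The second term of (4.2) will supply boundary conditions on an interval where it does apply.

**Lemma 4.2.** *Suppose that $Z=\widetilde Z$ near every point $(t,t)$ at which $K(t)\ne0$ or $\widetilde K(t)\ne0$. Then $v-\widetilde v$ is constant.*

**Proof.** Lemma 4.1 gives $K=\widetilde K$ everywhere. If $K\equiv0$, then $m_0=\widetilde m_0=0$, and both potentials are constant. Otherwise, by (4.1), there is a bounded interval $(a_1,a_2)$ on which $K<0$, with $K(a_1)=K(a_2)=0$. Put $w=\log(g/\widetilde g)$, so that $w'=-2(m_0-\widetilde m_0)$.

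We claim that $w'(a_1)=w'(a_2)=0$. Subtracting the two expansions (4.2) gives
$$
|w'(y)|\,\Big|\varrho^{-3}\int_{-\varrho}^{\varrho}uK(y+u)\,du\Big|\le C\max_{|u|\le\varrho}|K(y+u)| .
$$
This holds on each compact subset of $(a_1,a_2)$ for small $\varrho$, with $C$ independent of the subset. As $\varrho\downarrow0$, the function $\varrho^{-3}\int_{-\varrho}^\varrho uK(\cdot+u)\,du$ tends to $\frac23K'$ in the sense of distributions.

Suppose that $w'(a_1)\ne0$. Then on some interval $(a_1,a_1+\epsilon)$ the distribution $K'$ is a function satisfying $|K'|\le C'|K|$. So $\log|K|$ is Lipschitz there, which contradicts $K(a_1)=0$. The same argument applies at $a_2$.

By (4.1), $w''=2|K|\widetilde g\,(e^w-1)$ on $(a_1,a_2)$. Multiplying by $w$ and integrating by parts gives
$$
\int_{a_1}^{a_2}\Big(w'^2+2|K|\widetilde g\,(e^w-1)w\Big)dy=0 .
$$
Hence $w=0$ on $(a_1,a_2)$. Both $\log g$ and $\log\widetilde g$ solve $u''=-2Ke^u$, so they coincide on $\mathbb R$. Thus $m_0=\widetilde m_0$, and $v-\lambda_0=m_0'+m_0^2=\widetilde v-\widetilde\lambda_0$. ∎

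## 5. Schrödinger operator with dislocation

### 5.1. Change of variables

The difference $V_{t,s}-V$ does not decay, so we first make the perturbation compactly supported. Let $b\in\mathbb R^d$ be arbitrary, $|t|<\ell$, and $s$ small. Choose a smooth function $\chi$ with $\chi(y)=0$ for $y\le\ell+1$ and $\chi(y)=1$ for $y\ge\ell+2$. Put
$$
\Phi(x)=x+s\chi(y)b,\qquad J=\det\Phi'=1+s(b\cdot e)\chi',\qquad Uw=J^{1/2}\,w\circ\Phi .
$$
The operator $U$ is unitary on $L^2(\mathcal C)$ and preserves $\mathcal H^2$. It commutes with translations along $\delta^\perp$, and hence with $k\cdot D$ and with $\Pi$. Therefore
$$
U^{-1}H_{t,s}(k)U=H(k)+P,\qquad P=(\Delta-U^{-1}\Delta U)+(V_{t,s}\circ\Phi^{-1}-V).\tag{5.1}
$$
The operator $P$ is symmetric and independent of $k$. Its coefficients are supported in a fixed compact subset of $\Omega$. Since $V$ is uniformly continuous, $\|P\|_{\mathcal H^2\to L^2}\to0$ as $s\to0$, uniformly in $t$. The next lemma is proved in the Appendix.

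**Lemma 5.1.** *For $u,w\in\mathcal H^2(\Omega)$,*
$$
\Big|\int wPu\Big|\le C|s|\,\|u\|_{\mathcal H^2}\|w\|_{\mathcal H^2}.
$$
*As $(t,s)\to(t_0,0)$, the quotient $s^{-1}\int wPu$ tends to a bounded bilinear form $p_{t_0}(u,w)$. If $V\in C^1$, then*
$$
\partial_tp_t(u,w)=-\int_{\{y=t\}}(b\cdot\nabla V)\,uw .\tag{5.2}
$$

### 5.2. States

For small $s$ both $R_1P$ and $PR_1$ have norm at most $1/2$ on $X\times\{|z|<2z_0\}$. Define
$$
F(\kappa,z)=\int\Psi^*\,P(1+R_1P)^{-1}\Psi .
$$

**Lemma 5.2.** *For small $s$ the equation $z+F(\kappa,z)=0$ has exactly one root $z(\kappa,t,s)$ in the disc $|z|<z_0$. This root is regular in $\kappa$ and is $O(s)$ uniformly. As $(t,s)\to(t_0,0)$,*
$$
z(\kappa,t,s)/s\to\tau(\kappa,t_0):=-p_{t_0}(\Psi(\kappa),\Psi^*(\kappa)),
$$
*and $\tau(\cdot,t_0)$ is regular.*

**Proof.** The Neumann series for $F$ converges uniformly. So $F$ is continuous, analytic in $z$, and jointly analytic near finite $\kappa$. Lemma 5.1 gives
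$$
|F|\le C|s|,\qquad \Big|F-\int\Psi^*P\Psi\Big|\le C|s|\,\|P\|=o(s).
$$
Rouché's theorem gives a unique root, and these estimates give its asymptotics. The root is regular because it equals
$$
\frac1{2\pi i}\oint_{|z|=z_0}\frac{z(1+\partial_zF)}{z+F}\,dz .
$$
The function $\tau$ is regular because $\Psi$ and $\Psi^*$ are regular and $p_{t_0}$ is bounded. ∎

**Lemma 5.3.** *For $\kappa\in[-r,r]$ and small $s$ the root is real, and $B(t,s,\kappa\omega)=\max\{z(\kappa,t,s),0\}^2$.*

**Proof.** For $z>0$ the operator $R$ is self-adjoint on $L^2(\Omega)$. Hence $\Psi^*$ is a real multiple of $\overline\Psi$, and $R_1$ is self-adjoint. Since $P$ is symmetric, $F$ is real for $z>0$. So $F(\kappa,\bar z)=\overline{F(\kappa,z)}$, and the unique root is real.

Let $0<z<z_0$ and $\lambda=\Lambda-z^2$. Since $P$ has range in $L^2(\Omega)$, the operator $L+P-\lambda$ is invertible if and only if
$$
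1+PR=(1+PR_1)+z^{-1}(P\Psi)\otimes\Psi^*
$$
is invertible on $L^2(\Omega)$. This holds if and only if $z+F\ne0$.

For $\lambda\le\Lambda-z_0^2$ the resolvent of $L$ is uniformly bounded from $L^2$ to $\mathcal H^2$. So $L+P$ has no spectrum there when $s$ is small. Finally, $\Lambda\in\sigma(L+P)$, as one sees by translating a compactly supported Weyl sequence of $L$ out of $\Omega$. Together with (5.1), this gives the formula for $B$. ∎

**Lemma 5.4.** *If $b\cdot e=1$ and $s$ is small, then $z(i\infty,t,s)=Z(t,t+s)$.*

**Proof.** Let $\kappa=i\infty$. By Lemma 3.3 ii) and analytic continuation, for small $z'\neq0$ the operator $R(i\infty,z')$ consists of $\Pi$ followed by the one-dimensional integral operator with kernel
$$
\psi(\max\{y,y'\},z')\,\psi(\min\{y,y'\},-z')/\mathcal W(z').\tag{5.3}
$$
The Wronskian $\mathcal W$ has a simple zero at $0$. The functions $\Psi$ and $\Psi^*$ are nonzero multiples of $\psi(\cdot,0)$.

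Let $z$ be the root, and put $w=(1+R_1P)^{-1}\Psi$ and $f=-\Pi Pw$. Then $w\ne0$ depends only on $y$, and
$$
\int\Psi^*f=z,\qquad w=\Psi+R_1f .
$$
Thus $w=R(i\infty,z)f$ if $z\ne0$, and $w=\Psi+\lim_{z'\to0}R(i\infty,z')f$ if $z=0$. In both cases (5.3) shows that $(h-\lambda_0+z^2)w=f$. It also shows that $w$ is a multiple of $\psi(\cdot,z)$ near the right end of $\Omega$ and of $\psi(\cdot,-z)$ near the left end. Extend $w$ to $\mathbb R$ by these solutions.

The function $\Pi V_{t,s}$ is the dislocation $v_{t,s}$ of $v$. Applying $\Pi$ to (5.1), we find that $u=Uw$ solves
$$
-u''+v_{t,s}u=(\lambda_0-z^2)u .
$$
This nontrivial solution is a multiple of $\psi(y,-z)$ for $y<t$ and of $\psi(y+s,z)$ for $y>t$. Matching logarithmic derivatives at $y=t$ gives (1.1) with $t'=t+s$. Since $z=O(s)$, it is the root $Z(t,t+s)$. ∎

## 6. Proofs of the main theorems

**Proof of Theorem 2.2.** Combine Lemmas 5.2, 5.3 and 5.4. ∎

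**Proof of Theorem 2.1.** Rescale $s$ so that $b\cdot e=1$. Apply Theorem 2.2 to both potentials with the same $\omega$ and $r$, where $r|\omega|<\varepsilon$. We verify the hypothesis of Lemma 4.2. By periodicity and the symmetry between $V$ and $\widetilde V$, it suffices to consider a point $|t_0|<\ell$ with $K(t_0)\ne0$.

Theorem 2.2 and Lemma 4.1 give $\tau(i\infty,t_0)=K(t_0)/2\ne0$. Since $\tau$ is regular, there is $\kappa_1\in(-r,r)$ with $\tau(\kappa_1,t_0)\ne0$. This number is real.

Take $(t,s)$ near $(t_0,0)$ with $s\,\tau(\kappa_1,t_0)>0$. Then $z(\kappa_1,t,s)>0$, so $z(\cdot,t,s)>0$ on a real interval around $\kappa_1$. On this interval the state is an eigenvalue, and (2.1) together with Theorem 2.2 i) gives $z=\widetilde z$. Both functions are regular, so they also agree at $i\infty$:
$$
Z(t,t+s)=\widetilde Z(t,t+s).
$$
The antisymmetry of $Z$ and $\widetilde Z$ extends this equality to the other sign of $s$. Thus $Z=\widetilde Z$ near $(t_0,t_0)$, and Lemma 4.2 shows that $v-\widetilde v$ is constant.

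In other words, the Fourier coefficients of $V$ and $\widetilde V$ agree at $n\delta$ for all $n\neq0$. Every nonzero vector of $\Gamma^*$ is a multiple of a primitive one, and the last assertion follows. ∎

**Proof of Theorem 2.3.** We first show that the data give
$$
\psi_\pm^2\nabla V=\widetilde\psi_\pm^2\nabla\widetilde V .\tag{6.1}
$$
Fix $\delta$, $b$ and a sign, and let $k=k^\pm$. For real $\eta$, the number $\alpha^\pm$ is an eigenvalue of $(D+k+\eta e)^2+V$ only when $\eta=\eta_*:=q^\pm\cdot e$ modulo $|\delta|$. Near $\eta_*$ the band function equals $\alpha^\pm\pm\nu(\eta)^2$, with $\nu'(\eta_*)=(|e\cdot M^\pm e|/2)^{1/2}$.

The contour shift (3.3)–(3.5) therefore applies to the resolvent of $H(k)$ at $\lambda=\alpha^\pm\mp z^2$. It gives (3.2) with
$$
\Psi=e^{-ik\cdot x}\psi_\pm,\qquad\Psi^*=\pm c\,\overline\Psi,\qquad c=\frac{\pi}{|\delta|\,\nu'(\eta_*)} .
$$
As in Lemmas 5.2 and 5.3, there is a unique small root $z(t,s)$. It is real, and $z(t,s)/s\to\tau(t)=-p_t(\Psi,\Psi^*)$. For $0<z<z_0$, the point $\alpha^\pm\mp z^2$ lies in $\sigma(H_{t,s}(k))$ exactly when $z=z(t,s)$.

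The hypothesis thus gives $\max\{z,0\}=\max\{\widetilde z,0\}$ for small $s$ of both signs. Hence $\tau=\widetilde\tau$. By (5.2),
$$
\tau'(t)=\pm c\int_{\{y=t\}}\psi_\pm^2\,b\cdot\nabla V .
$$
For $d\ge2$ we have $c=\widetilde c$. Since $t$, $b$ and $\delta$ are arbitrary, the two sides of (6.1) have the same Fourier coefficients. For $d=1$ we obtain (6.1) after multiplying $\widetilde\psi_\pm$ by positive constants; the normalization is not used again.

Next consider a ball on which $\psi_+\psi_-\,Y\cdot\nabla V$ has no zeros. By (6.1), the quotients $\widetilde\psi_+^2/\psi_+^2$ and $\widetilde\psi_-^2/\psi_-^2$ are equal and positive there. After changing signs we may write $\widetilde\psi_\pm=a\psi_\pm$ with a positive $C^1$ function $a$.

The field $a^{-2}\nabla V=\nabla\widetilde V$ is a gradient, so $\nabla a$ is parallel to $\nabla V$. Moreover, $\widetilde Y=a^2Y$, and the Schrödinger equations give
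$$
\operatorname{div}Y=(\alpha^--\alpha^+)\psi_+\psi_-,\qquad
\operatorname{div}\widetilde Y=(\alpha^--\alpha^+)\widetilde\psi_+\widetilde\psi_- .\tag{6.2}
$$
Hence $Y\cdot\nabla a=0$. Since $Y\cdot\nabla V\neq0$, the function $a$ is constant. Therefore
$$
V=\alpha^-+\Delta\psi_-/\psi_-=\widetilde V
$$
on the ball, and $a=1$ by (6.1).

For $d\ge2$ such balls cover a dense set, because $Y$ vanishes on any open set where $\psi_+$ or $\psi_-$ vanishes. By continuity $V=\widetilde V$.

Let $d=1$. Since the gap is open, $V'\not\equiv0$. The zeros of $\psi_\pm$ are isolated, so by (6.2) $Y$ does not vanish identically on any interval. The preceding argument therefore gives an interval on which $V=\widetilde V$ and $\psi_\pm=\widetilde\psi_\pm$. The functions
$$
N_\pm=\psi_\pm\psi_\pm''-\psi_\pm'^2=(V-\alpha^\pm)\psi_\pm^2-\psi_\pm'^2
$$
have derivatives $V'\psi_\pm^2$. So (6.1) gives $N_\pm=\widetilde N_\pm$ on $\mathbb R$.

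Extend the interval to a maximal one on which both equalities $\psi_\pm=\widetilde\psi_\pm$ hold, and suppose that it has a finite end $y_0$. The closed gap contains only one Dirichlet eigenvalue of $[y_0,y_0+\ell]$. Hence $\psi_+$ and $\psi_-$ do not both vanish at $y_0$.

For a sign with $\psi_\pm(y_0)\neq0$, uniqueness for the equation $u''=(N_\pm+u'^2)/u$ extends the equality past $y_0$. Then $V=\widetilde V$ near $y_0$, and the other equality extends by the linear equation. This contradicts maximality, so $V=\widetilde V$ on $\mathbb R$. ∎

## 7. Appendix

**Proof of Lemma 5.1.** The first term of $P$ in (5.1) is a second-order differential operator. Its coefficients are smooth in $(x,s)$, independent of $t$, and zero at $s=0$. Its contribution satisfies the bound, converges after division by $s$, and does not affect (5.2).

It remains to treat $W=V_{t,s}\circ\Phi^{-1}-V$. Put $\Theta(x)=x+s\chi_+(y-t)b$, so that $V_{t,s}=V\circ\Theta$. For $f\in C_0^\infty(\mathcal C)$, changes of variables give
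$$
\int Wf=\int V_{t,s}\,\big(J\,f\circ\Phi-f\circ\Theta\big)-\int_t^{t+s\,b\cdot e}\Big(\int_{\{y=y'\}}Vf\Big)dy' .
$$
Both $\|J\,f\circ\Phi-f\|_{L^1}$ and $\|f\circ\Theta-f\|_{L^1}$ are at most $C|s|\,\|f\|_{W^{1,1}}$. Also $\int_{\{y=y'\}}|f|\le\|\partial_yf\|_{L^1}$. Hence
$$
\Big|\int Wf\Big|\le C|s|\,\|f\|_{W^{1,1}} .
$$
Since $V_{t,s}\to V$ uniformly, as $(t,s)\to(t_0,0)$ we get
$$
\frac1s\int Wf\to\int V\Big(\operatorname{div}(\chi fb)-\chi_+(y-t_0)\,b\cdot\nabla f\Big)-(b\cdot e)\int_{\{y=t_0\}}Vf .
$$
By density, the bound and the limit hold for all $f\in W^{1,1}(\mathcal C)$. Apply them to $f=\vartheta uw$, where $\vartheta\in C_0^\infty(\Omega)$ equals $1$ for $|y|\le\ell+5/2$. This proves the first two assertions.

If $V\in C^1$, integration by parts turns the limit into
$$
\int\big(\chi_+(y-t_0)-\chi\big)(b\cdot\nabla V)f .
$$
Differentiation in $t_0$ gives (5.2). ∎
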